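\documentclass[10pt,oneside]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cs}{\ensuremath{\mathrm{C}^*}}

\newcounter{para}[section]
\renewcommand{\thepara}{\thesection.\arabic{para}}
\newcommand{\num}{\par\medskip\noindent\refstepcounter{para}\thepara\ }
\newenvironment{stmt}[1]{\noindent{\scshape #1:}\ \itshape}{\par\smallskip}
\renewcommand{\proofname}{\normalfont\scshape Proof}

\title[Interval approximations for odometers and odd spheres]{Explicit interval
approximations for the product of an odometer and an odd dimensional sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
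Let $n\geq 3$ be odd and let $\beta$ be a minimal homeomorphism of $S^n$ whose
positive powers come arbitrarily close to the identity. For limits of periodic
homeomorphisms, Strung found an odometer $(X,\alpha)$ such that
$\Cc(X\times S^n)\rtimes_{\alpha\times\beta}\Z$ is tracially approximately an
interval algebra (TAI). We give a short elementary proof, valid for every
odometer. The interval algebras are written down inside a single Rokhlin tower,
and no structure or classification theorem for \Cs-algebras is used. The same
construction shows that $\Cc(S^n)\rtimes_\beta\Z$ is TAI after tensoring with any
infinite-dimensional UHF algebra. This recovers the classification of these
algebras by their tracial state spaces.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Tracial approximation is one of the main ways of bringing a simple nuclear
\Cs-algebra within reach of Elliott's classification programme. One asks that,
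away from a small corner, every finite subset lie close to a subalgebra of a
prescribed kind. When the subalgebras are interval algebras, the algebra is
called TAI. Huaxin Lin showed that it is enough for classification, in the
presence of $\mathcal{Z}$-stability and the UCT, to have this property after
tensoring with UHF algebras \cite{Lin:asu}.

Minimal homeomorphisms of odd dimensional spheres were an important test of
these methods. Alistair Windsor constructed examples with more than one ergodic
measure \cite{Win:sor}. Projections do not separate the tracial states of their
crossed products, so the classification by Andrew Toms and Wilhelm Winter
\cite{TW} does not apply to them. Karen Strung dealt with these examples by
passing to a product with a Cantor system. Her main theorem
\cite[Theorem 4.5]{Str} says that if a minimal homeomorphism $\beta$ of $S^n$ is
a limit of periodic ones, in the sense recalled in \ref{rigid}, then
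\[ A=\Cc(X\times S^n)\rtimes_{\alpha\times\beta}\Z \]
is TAI for a suitable odometer $(X,\alpha)$. Using an embedding theorem of
Winter \cite{Winter}, she deduced that the algebras $\Cc(S^n)\rtimes_\beta\Z$ are
classified by their tracial state spaces.

Strung's proof builds on work of Lin with Hiroki Matui \cite{LM} and with
N.~Christopher Phillips \cite{LP}. It uses Berg's technique to approximate $A$
tracially by a simple AH subalgebra, obtained by breaking the orbit at a fibre.
The intervals then come from the theorem that simple AH algebras with no
dimension growth are TAI \cite{Lin:TR1}, which rests on Guihua Gong's long proof
of the reduction theorem \cite{Gong}. The small corner is controlled by
$\mathcal{Z}$-stability of $A$. Lin extended the result to all minimal
homeomorphisms of odd spheres, using in addition a uniqueness theorem for
homomorphisms \cite{Lin:odd}. He later classified the crossed products of all
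minimal homeomorphisms of infinite finite-dimensional compact metric spaces
\cite{Lin:cross}; see \cite{Gar} for the present state of the subject. These
results are more general, but each of them draws on deep structure or
classification theorems.

In this paper the interval algebras are constructed by hand. Theorem~\ref{main}
shows that $A$ is TAI for every odometer, assuming only that the minimal
homeomorphism $\beta$ is uniformly rigid. This contains Strung's theorem. Apart
from the basic properties of crossed products, the proof uses the Tietze
extension theorem and the triviality of vector bundles over a disc. It needs no
orbit-breaking subalgebra, $K$-theory, traces or $\mathcal{Z}$-stability.

The idea is as follows. Over a Rokhlin tower, functions on $S^n$ act as diagonal
matrices whose entries run along an orbit. The identity map of $S^n$ is far from
any map which factors through an interval, but it is close to such a map outside
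a thin grid of walls. Inside the walls we borrow approximate eigenvectors from a
spare piece of the orbit, which by minimality passes near every point. Rigidity
provides many nearly equal diagonal entries. If their walls are staggered, they
can all share the same few spare pieces, so that very little of the tower is
lost. This is Lemma~\ref{paths}, the new step, and it replaces the appeal to
Gong's theorem. Staggered grids are a classical device of dimension theory (see
for example \cite{Ost}). The implementing unitary is handled by Berg's technique
\cite{Berg}, as in \cite{LM,LP,Str}.

The construction applies to any sufficiently high tower. We show that such
towers also exist in the tensor product of $\Cc(S^n)\rtimes_\beta\Z$ with a UHF
algebra, so Strung's classification follows from Lin's theorem without the use
of \cite{Winter}. In the last section we show that a Sturmian system may be used
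in place of the odometer so as to preserve the tracial state space as well. The
proof of the main theorem consists of Sections 1 and 2 together with
\ref{towers}, \ref{compare}, \ref{TAI} and \ref{main}.

\section{Rigidity and minimal products}

\num\label{rigid}
Throughout, $n\geq3$ is odd, $d=n+1$, and $Y=S^n\subset\R^d$ carries the metric
given by the maximum norm $|\cdot|$. We fix a minimal homeomorphism $\beta$ of $Y$
which is \emph{uniformly rigid} \cite{GM}, that is,
\[ \inf_{m\geq1}\ \sup_{y\in Y}|\beta^my-y|=0. \]
The hypothesis in \cite[4.2]{Str}, satisfied by Windsor's examples, is that there
are homeomorphisms $T_i$ of period $M_i$, with $M_i\mid M_{i+1}$, such that
$\sup\{|\beta^jy-T_i^jy| : y\in Y,\ 1\leq j\leq M_i\}\to0$. Taking $j=M_i$ shows
that this implies uniform rigidity.

The triangle inequality gives $\sup_y|\beta^{km}y-y|\leq k\sup_y|\beta^my-y|$.
So we may choose $m$ to be a multiple of any given positive integer, and make any
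given number of the maps $\beta^m,\beta^{2m},\dots$ close to the identity. In
particular, every positive power of $\beta$ is uniformly rigid.

Every positive power of $\beta$ is also minimal. Indeed, the finitely many
translates under $\beta$ of a minimal set for $\beta^k$ are closed, equal or
disjoint, and cover the connected space $Y$. We will often use the following
consequence of compactness: for a nonempty open set in a minimal system, there is
an $L$ such that any $L$ consecutive points of an orbit include a point of that
set.

\num\label{odometer}
An \emph{odometer} is the map $\alpha(x)=x+1$ on $X=\varprojlim\Z/N_i$, where
$N_1<N_2<\cdots$ and $N_i\mid N_{i+1}$. We call the $N_i$ its \emph{periods}. For
a period $q$, we regard $\Cc(\Z/q\times Y)$ as a subalgebra of $\Cc(X\times Y)$.
These subalgebras increase and have dense union.

\begin{stmt}{Proposition}
For every odometer, $\sigma=\alpha\times\beta$ is minimal.
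\end{stmt}

\begin{proof}
Let $(x,y)\in X\times Y$, let $q$ be a period, let $a\in\Z/q$, and let
$O\subset Y$ be nonempty and open. Choose $k$ with $x+k\equiv a\pmod q$, and then
$l$ with $\beta^{lq}(\beta^ky)\in O$. Then $\sigma^{k+lq}(x,y)$ lies in the basic
open set $\{x'\equiv a \bmod q\}\times O$.
\end{proof}

It follows that $A=\Cc(X\times Y)\rtimes_\sigma\Z$ is simple, as is
$B=\Cc(Y)\rtimes_\beta\Z$. We write $u$ for the implementing unitary in either
algebra, with the convention $ufu^*=f\circ\sigma^{-1}$, respectively
$ufu^*=f\circ\beta^{-1}$.

\section{Following an orbit along paths}

\num\label{paths}
The standard basis of $\C^R$ is denoted $e_0,\dots,e_{R-1}$, and the
\emph{support} of a vector is the set of indices of its nonzero coordinates. A
map $Y\to Y$ \emph{factors through an interval} if it has the form
$\omega\circ t$, with $t:Y\to[0,1]$ and $\omega:[0,1]\to Y$ continuous.

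\begin{stmt}{Lemma}
Let $\gamma$ be a uniformly rigid minimal homeomorphism of $Y$, and let
$\delta,\epsilon>0$. For all sufficiently large $R$ there are $r>(1-\epsilon)R$
and continuous maps $\xi_i:Y\to\C^R$ and $\lambda_i:Y\to Y$, for $0\leq i<r$,
such that
\begin{enumerate}
\item[\textup{(i)}] each $\lambda_i$ factors through an interval,
\item[\textup{(ii)}] for each $y$, the $\xi_i(y)$ are unit vectors with pairwise
disjoint supports,
\item[\textup{(iii)}] $|\gamma^jy-\lambda_i(y)|<\delta$ whenever $j$ is in the
support of $\xi_i(y)$.
\end{enumerate}
\end{stmt}

\begin{proof}
Choose $L$ such that any $L$ consecutive points of a $\gamma$-orbit meet every
open ball of radius $\delta$ in $Y$. Next choose $K$ with $K/(K+dL)>1-\epsilon$,
and then $H\geq1$ such that
\[ |\gamma^{kH}y-y|<\delta/2 \qquad (y\in Y,\ 0\leq k<K). \]
We first treat the case $R=(K+dL)H$, with $r=KH$.

Let $\chi_0,\dots,\chi_{K-1}:\R\to[0,1]$ be nonzero continuous functions of
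period $\delta/2$ such that $\chi_k\chi_l=0$ for $k\neq l$. The compact set
\[ Z_k=\{y\in Y : \chi_k(y_1)=\dots=\chi_k(y_d)=0\} \]
misses a grid of hyperplanes of mesh $\delta/2$. It is therefore a disjoint union
of finitely many compact pieces of diameter less than $\delta/2$. Take a path
$\omega:[0,1]\to Y$ which visits every piece. Send each piece to a time at which
$\omega$ visits it, and extend this function on $Z_k$ to a continuous
$t:Y\to[0,1]$. The map $\kappa_k=\omega\circ t$ then satisfies
\[ |\kappa_k(y)-y|<\delta/2 \qquad (y\in Z_k). \]

Divide the spare indices $r,\dots,R-1$ into $dH$ intervals $I_{s,c}$ of length
$L$, labelled by $0\leq s<H$ and $1\leq c\leq d$. For $i=kH+s$, with $0\leq k<K$
and $0\leq s<H$, define
\begin{gather*}
\lambda_i=\kappa_k\circ\gamma^s,\qquad
\phi_{ij}(y)=\max\{0,\ \delta-|\gamma^jy-\lambda_i(y)|\},\\
\zeta_i(y)=\phi_{ii}(y)\,e_i+
\sum_{c=1}^d\chi_k\big((\gamma^sy)_c\big)\sum_{j\in I_{s,c}}\phi_{ij}(y)\,e_j .
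\end{gather*}
The vector $\zeta_i(y)$ is never zero. If $\gamma^sy\in Z_k$, then
\[ |\gamma^iy-\lambda_i(y)|\leq|\gamma^{kH}(\gamma^sy)-\gamma^sy|
   +|\gamma^sy-\kappa_k(\gamma^sy)|<\delta, \]
so $\phi_{ii}(y)>0$. Otherwise $\chi_k((\gamma^sy)_c)>0$ for some $c$, and
$\phi_{ij}(y)>0$ for some $j\in I_{s,c}$ by the choice of $L$.

Put $\xi_i=\zeta_i/\|\zeta_i\|$. Then (i) and (iii) hold by construction. An
index $j<r$ can only be in the support of $\xi_j(y)$. An index in $I_{s,c}$ can
only be in the support of $\xi_{kH+s}(y)$ where $\chi_k((\gamma^sy)_c)\neq0$, and
there is at most one such $k$. This proves (ii).

For $R'\geq R$, divide $\{0,\dots,R'-1\}$ into $\lfloor R'/R\rfloor$ intervals of
length $R$ and a remainder. On the interval starting at $a$, use the maps
$\lambda_i\circ\gamma^a$ and $\xi_i\circ\gamma^a$, with coordinates shifted by
$a$. This gives $r\lfloor R'/R\rfloor$ pairs satisfying (i)--(iii). Their number
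exceeds $(1-\epsilon)R'$ once $R'$ is large.
\end{proof}

\num\label{model}
An \emph{interval algebra} is a finite direct sum of algebras of the form $M_k$
or $\Cc([0,1],M_k)$. Let $S_N\in M_N$ be the cyclic shift
$e_j\mapsto e_{j+1 \bmod N}$. For $f\in\Cc(\Z/q\times Y)$, define
$D_N(f)\in\Cc(Y,M_N)$ by
\[ D_N(f)(y)\,e_j=f(j,\beta^jy)\,e_j \qquad (0\leq j<N). \]
A projection in $\Cc(Y,M_N)$ has constant rank, since $Y$ is connected.

\begin{stmt}{Proposition}
Let $q\geq1$, let $\G\subset\Cc(\Z/q\times Y)$ be finite, and let $0<\epsilon<1$.
For all sufficiently large $N$ there is an interval algebra
$E\subset\Cc(Y,M_N)$, with unit $p$, such that
\begin{enumerate}
\item[\textup{(i)}] $\rank p>(1-\epsilon)N$ and $pe_0=pe_{N-1}=0$,
\item[\textup{(ii)}] $\dist(ap,E)<\epsilon$ for all
$a\in\{S_N,S_N^*\}\cup D_N(\G)$.
\end{enumerate}
\end{stmt}

\begin{proof}
Choose a positive multiple $\ell$ of $q$ with $\pi/(2\ell)<\epsilon$. By
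rigidity, there is a multiple $m>\ell$ of $q$ such that
$m/(m+2\ell)>1-\epsilon/2$ and $|f(j,\beta^my)-f(j,y)|<\epsilon/2$ for all
$f\in\G$ and all $j,y$. Put $M=m+2\ell$. By uniform continuity there is a
$\delta>0$ such that, for $f\in\G$, $0\leq j<m$ and $j'\in\{j,j+m\}$,
\begin{equation}\label{close}
|y-y'|<\delta\quad\Longrightarrow\quad
|f(j',\beta^{j'}y)-f(j,\beta^jy')|<\epsilon .
\end{equation}

We use Berg's technique to close an orbit segment of length $M$ into a loop of
length $m$. Let $\theta_j=\frac{\pi}{2}\min\{1,j/\ell\}$, and define
$W:\C^m\to\C^M$ by
\[ We_j=\sin\theta_j\,e_j+\cos\theta_j\,e_{j+m}\qquad(0\leq j<m), \]
where the second term is omitted for $j\geq\ell$. The columns of $W$ are unit
vectors with disjoint supports contained in $\{1,\dots,M-2\}$. We have
$S_MWe_{m-1}=e_m=We_0$. For $j<m-1$, the vector $S_MWe_j-We_{j+1}$ is supported
in $\{j+1,j+1+m\}$ and has norm at most $\theta_{j+1}-\theta_j$. So the columns
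of $S_MW-WS_m$ are orthogonal, and
\begin{equation}\label{berg}
\|S_MW-WS_m\|\leq\pi/(2\ell)<\epsilon .
\end{equation}

For $N$ large, apply Lemma~\ref{paths} to $\gamma=\beta^M$, $\delta$ and
$\epsilon/4$, with $R=\lfloor N/M\rfloor$. Write $\lambda_i=\omega_i\circ t_i$.
Embed $\C^R\otimes\C^M$ in $\C^N$ by $e_k\otimes e_j\mapsto e_{kM+j}$, and define
\[ V(y):\C^r\otimes\C^m\to\C^N,\qquad V(y)(e_i\otimes e_j)=\xi_i(y)\otimes We_j .\]
The columns of $V(y)$ are unit vectors with disjoint supports, so $V(y)$ is an
isometry. Set
\[ E=\Big\{V\Big(\bigoplus_{i<r}g_i\circ t_i\Big)V^* :
   g_i\in\Cc([0,1],M_m)\Big\}\ \cong\ \bigoplus_{i<r}\Cc(t_i(Y),M_m). \]
Each $t_i(Y)$ is a closed interval or a point, so $E$ is an interval algebra. Its
unit $p=VV^*$ annihilates $e_0$ and $e_{N-1}$. It has rank
$rm>(1-\epsilon/4)(1-\epsilon/2)RM$, which exceeds $(1-\epsilon)N$ for large $N$.
This gives (i).

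For (ii), it suffices to find for each $a$ an element
$b=\bigoplus_i g_i\circ t_i$ with $\|aV-Vb\|<\epsilon$, since then
$\|ap-VbV^*\|<\epsilon$. The last row of $W$ is zero, so
$S_N(\xi_i\otimes We_j)=\xi_i\otimes S_MWe_j$. As the $\xi_i(y)$ are orthonormal,
\eqref{berg} gives $\|S_NV-V(1\otimes S_m)\|<\epsilon$. Multiplying by $S_N^*$ on
the left and by $1\otimes S_m^*$ on the right gives the estimate for $S_N^*$.

For $a=D_N(f)$, take $b=\bigoplus_iD_m(f)\circ\lambda_i$. Since $q$ divides $M$,
the entry of $(aV-Vb)(y)$ in row $kM+j'$ and column $(i,j)$ is the corresponding
entry of $V(y)$ multiplied by
\[ f(j',\beta^{j'}\gamma^ky)-f(j,\beta^j\lambda_i(y)). \]
If that entry of $V(y)$ is nonzero, then $j'\in\{j,j+m\}$ and
$|\gamma^ky-\lambda_i(y)|<\delta$. By \eqref{close}, the factor then has modulus
less than $\epsilon$. Thus the columns of $(aV-Vb)(y)$ have disjoint supports and
norms less than $\epsilon$, and so $\|aV-Vb\|<\epsilon$.
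\end{proof}

\section{Rokhlin towers}

\num\label{towers}
Consider a unital \Cs-algebra containing a unital copy of $\Cc(Y)$ and a unitary
$u$ with $ufu^*=f\circ\beta^{-1}$. By a \emph{tower of height $N$} we mean a
projection $P$ commuting with $\Cc(Y)$, such that $g\mapsto gP$ is injective on
$\Cc(Y)$ and the projections $u^jPu^{-j}$, $0\leq j<N$, are mutually orthogonal.
A tower defines an embedding $\iota$ of $\Cc(Y,M_N)$, given on matrix units by
\[ \iota(g\otimes e_{jk})=u^jgPu^{-k}. \]
If $f\in\Cc(Y)$, and $p\in\Cc(Y,M_N)$ is a projection with $pe_0=pe_{N-1}=0$,
then the definition gives
\begin{equation}\label{act}
f\,\iota(p)=\iota(D_N(f)p),\qquad u\,\iota(p)=\iota(S_Np),\qquad
u^*\iota(p)=\iota(S_N^*p).
\end{equation}

If $N$ is a period of the odometer, then the characteristic function of
$\{x\equiv0\bmod N\}\times Y$ is a tower of height $N$ in $A$. We denote the
resulting embedding by $\iota_N$. It is unital, and for every period $q\leq N$,
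\begin{equation}\label{diag}
\iota_N(D_N(f))=f \qquad (f\in\Cc(\Z/q\times Y)).
\end{equation}

\num\label{compare}
The next lemma supplies the comparison needed in $A$. Its first step is the usual
cutting-down argument from the proof of simplicity \cite{Pow}.

\begin{stmt}{Lemma}
Let $c\in A$ be positive and nonzero. There is an $L$ such that, for every
sufficiently large period $N$ and every projection $p'\in\Cc(Y,M_N)$ of rank at
most $N/(2L)$, the projection $\iota_N(p')$ is Murray--von Neumann equivalent to
a projection in $\overline{cAc}$.
\end{stmt}

\begin{proof}
Let $\Phi:A\to\Cc(X\times Y)$ be the canonical faithful conditional expectation.
We may assume $\|\Phi(c)\|=1$. Choose $b=\sum_{|k|\leq l}b_ku^k$, with
$b_k\in\Cc(X\times Y)$, such that $\|c-b\|<1/8$. Since $\sigma$ has no periodic
points, there are a period $q$ and a nonzero positive $h\in\Cc(\Z/q\times Y)$,
supported where $\Phi(c)>3/4$, such that $h\cdot(h\circ\sigma^k)=0$ for
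$0<|k|\leq l$.

Any projection $Q\in hAh$ then satisfies $QbQ=Q\Phi(b)Q$ and
$Q\Phi(c)Q\geq\frac34Q$. Hence $QcQ\geq\frac12Q$. The element
$v=c^{1/2}(QcQ)^{-1/2}$, with the inverse taken in $QAQ$, satisfies $v^*v=Q$ and
$vv^*\in\overline{cAc}$. So it suffices to show that $\iota_N(p')$ is
subequivalent to a projection in $hAh$.

Choose $L$ such that $h$ is nonzero at one of any $L$ consecutive points of a
$\sigma$-orbit. Let $N\geq q$ be a period. For $0\leq a<\lfloor N/L\rfloor$, the
vectors
\[ \eta_a(y)=D_N(h)(y)\,(e_{aL}+\dots+e_{aL+L-1}) \]
are nonzero and mutually orthogonal. Thus
$Q'=\sum_a\eta_a\eta_a^*/\|\eta_a\|^2$ is the projection onto a trivial bundle of
rank $\lfloor N/L\rfloor$. It lies in $D_N(h)\,\Cc(Y,M_N)\,D_N(h)$, so
$\iota_N(Q')\in hAh$ by \eqref{diag}. The sphere is covered by two open discs.
Trivializing over each and using a partition of unity, we can embed any bundle of
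rank $k$ in the trivial bundle of rank $2k$. Therefore $p'$ is subequivalent to
$Q'$.
\end{proof}

\num\label{uhf tower}
For the classification of $B$, we need towers which do not come from a Cantor
system. They are built from waiting times for a marker function, as in
Lindenstrauss's version of the Rokhlin lemma \cite{Lind}.

\begin{stmt}{Lemma}
Let $N\geq1$ and $0<\epsilon<1$. For all sufficiently large $K$ there is a
projection $P\in\Cc(Y,M_K)$ such that $N\rank P>(1-\epsilon)K$ and
$P(y)P(\beta^jy)=0$ for all $y\in Y$ and $0<j<N$.
\end{stmt}

\begin{proof}
It is enough to find one such $K$, since we can then take direct sums and pad
with zeros. Fix an integer $H>2N/\epsilon$ and a nonempty open set $O\subset Y$
with $O\cap\beta^jO=\emptyset$ for $0<j<H+N$. Let $g:Y\to[0,1]$ be continuous,
zero outside $O$, and equal to $1$ on some nonempty open set. Choose $R$ such
that $g=1$ at one of any $R$ consecutive points of an orbit. Let $T\subset(0,1)$
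be a finite set with $|T|>2R/\epsilon$. For $0\leq a<H$, $t\in T$ and
$s\in\Z/N$, put
\begin{gather*}
\rho_{a,t}(y)=\min\{j\geq0 : g(\beta^{a+j}y)\geq t\}<R,\\
U_{a,t,s}=\operatorname{int}\{y : \rho_{a,t}(y)\geq N,\
\rho_{a,t}(y)\equiv s \bmod N\}.
\end{gather*}
If $y\in U_{a,t,s}$ and $0<j<N$, then $\rho_{a,t}(\beta^jy)=\rho_{a,t}(y)-j$, so
$\beta^jy\notin U_{a,t,s}$.

Fix $y$. At most one of $y,\beta y,\dots,\beta^{H+N-1}y$ lies in $O$. So for all
but at most $N$ values of $a$, we have $\rho_{a,t}(y)\geq N$ for every $t$. For
each $a$, the function $\rho_{a,t}$ is constant near $y$ unless $t$ is one of the
numbers $g(\beta^{a+j}y)$, $0\leq j<R$. Thus $y$ lies in at least
$r=(H-N)(|T|-R)$ of our $K=NH|T|$ open sets, and $Nr>(1-\epsilon)K$.

Enumerate these sets as $U_0,\dots,U_{K-1}$, and choose continuous functions
$h_k$ with $U_k=\{h_k\neq0\}$. Let $G(y)$ be the $K\times r$ matrix with entries
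$h_k(y)(k+1)^l$, where $0\leq l<r$. By the Vandermonde determinant, $G(y)$ has
rank $r$ for every $y$. Its range projection $P=G(G^*G)^{-1}G^*$ is therefore
continuous. The range of $P(y)$ is contained in the span of
$\{e_k : y\in U_k\}$, which gives the required orthogonality.
\end{proof}

\section{Main results}

\num\label{TAI}
\begin{stmt}{Definition}
\textup{(See \cite{Lin:TR1} and \cite[4.1]{Str}.)} A simple unital \Cs-algebra
$C$ is TAI if, given a finite set $\F\subset C$, $\epsilon>0$ and a nonzero
positive $c\in C$, one can find an interval algebra $E\subset C$ whose unit $p$
has the following properties:
\begin{enumerate}
\item[\textup{(i)}] $\|pa-ap\|<\epsilon$ and $\dist(pap,E)<\epsilon$ for all
$a\in\F$,
\item[\textup{(ii)}] $1-p$ is Murray--von Neumann equivalent to a projection in
$\overline{cCc}$.
\end{enumerate}
\end{stmt}

When $\F$ is self-adjoint, (i) follows from
\begin{equation}\label{onesided}
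\dist(ap,E)<\epsilon\qquad(a\in\F).
\end{equation}
Indeed, \eqref{onesided} gives $\dist(pap,E)<\epsilon$ and
$\|(1-p)ap\|<\epsilon$, and applying it to $a^*$ gives $\|pa(1-p)\|<\epsilon$.
Moreover, $abp-xx'=a(bp-x')+(ap-x)x'$ for $x,x'\in E$. So it is enough to
achieve \eqref{onesided} and (ii) for all $\epsilon$ and $c$, with $\F$ ranging
over the finite subsets of a self-adjoint generating set of $C$.

\num\label{main}
\begin{stmt}{Theorem}
Let $\beta$ be a uniformly rigid minimal homeomorphism of $S^n$. Then for every
odometer $(X,\alpha)$, the homeomorphism $\alpha\times\beta$ is minimal and
$\Cc(X\times S^n)\rtimes_{\alpha\times\beta}\Z$ is TAI.
\end{stmt}

\begin{proof}
Minimality is Proposition~\ref{odometer}. By \ref{TAI} we may take
$\F=\{u,u^*\}\cup\G$, where $\G$ is a finite subset of $\Cc(\Z/q\times Y)$ for
some period $q$. Given $c$, let $L$ be as in Lemma~\ref{compare}. We may assume
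that $\epsilon<1/(2L)$. Choose a period $N\geq q$ large enough for both
Lemma~\ref{compare} and Proposition~\ref{model}, and let $E$ and $p$ be given by
the latter. By \eqref{act} and \eqref{diag}, the interval algebra $\iota_N(E)$
and its unit $\iota_N(p)$ satisfy \eqref{onesided}. Since $\rank(1-p)<N/(2L)$,
Lemma~\ref{compare} shows that $1-\iota_N(p)$ is equivalent to a projection in
$\overline{cAc}$.
\end{proof}

\num\label{rational}
We now turn to the sphere itself. From here on we use R{\o}rdam's theorem that a
simple unital exact $\mathcal{Z}$-stable \Cs-algebra $C$ has strict comparison
\cite{Ror}. We need only the following consequence. If $c\in C$ is a nonzero
positive contraction and $p'\in C$ is a projection with $\tau(p')<\tau(c)$ for
all tracial states $\tau$, then $p'$ is equivalent to a projection in
$\overline{cCc}$. Since $\inf_\tau\tau(c)>0$ by simplicity, condition (ii) of
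\ref{TAI} may be replaced, for such algebras, by $\tau(1-p)<\epsilon$ for all
$\tau$.

\begin{stmt}{Proposition}
For every infinite-dimensional UHF algebra $U$, the algebra
$(\Cc(S^n)\rtimes_\beta\Z)\otimes U$ is TAI.
\end{stmt}

\begin{proof}
The algebra $B\otimes U$ is simple and nuclear, and it is $\mathcal{Z}$-stable
because $U$ is. We may assume that $U=U'\otimes M_k$, with $U'$ an
infinite-dimensional UHF algebra, and that $\F$ consists of $u$, $u^*$, a finite
set $\G\subset\Cc(Y)$, and finitely many elements of $M_k$. Take $N$, $E$ and $p$
from Proposition~\ref{model}, with $q=1$. Choose a unital copy of $M_K$ in $U'$,
with $K$ large enough for Lemma~\ref{uhf tower}. The resulting projection
$P\in\Cc(Y)\otimes M_K$ is a tower of height $N$ in $B\otimes U'$. Let $\iota$ be
its embedding. By \eqref{act}, the interval algebra $\iota(E)\otimes M_k$
satisfies \eqref{onesided}. Every tracial state takes the value
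\[ \rank(p)\,\rank(P)/K>(1-\epsilon)^2 \]
on its unit. As $\epsilon$ can be arbitrarily small, this completes the proof.
\end{proof}

\num
\begin{stmt}{Corollary}
Let $\beta_1$ and $\beta_2$ be uniformly rigid minimal homeomorphisms of $S^n$,
for instance two of Windsor's examples, and let
$B_i=\Cc(S^n)\rtimes_{\beta_i}\Z$. Then $B_1\cong B_2$ if and only if their
tracial state spaces are affinely homeomorphic.
\end{stmt}

\begin{proof}
We conclude as in \cite[Corollary 4.6]{Str}. Crossed products by minimal
homeomorphisms of infinite finite-dimensional compact metric spaces are
$\mathcal{Z}$-stable \cite[Theorem 0.2]{TW}. They are also separable, simple,
unital and nuclear, and they satisfy the UCT. By
\cite[Corollary 11.9]{Lin:asu}, algebras with these properties are classified by
their Elliott invariants, provided their tensor products with all UHF algebras of
infinite type are TAI. Proposition~\ref{rational} verifies this for $B_1$ and
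$B_2$. Finally, the Elliott invariant of the crossed product by a minimal
homeomorphism of an odd sphere of dimension at least three depends only on its
tracial state space \cite[Example 4.6]{Phi}. The converse is clear.
\end{proof}

\section{Outlook}

\num
Little of the geometry of the sphere has been used. Sections 1 and 2 need only
that $Y$ be a compact path connected subset of Euclidean space. In
Lemma~\ref{compare}, two discs may be replaced by any finite number. Thus
Theorem~\ref{main} and Proposition~\ref{rational} hold for uniformly rigid
minimal homeomorphisms of any closed connected manifold of positive dimension.
Rigidity, on the other hand, is used in both \ref{paths} and \ref{model}, so the
argument does not recover Lin's theorem \cite{Lin:odd} on arbitrary minimal
homeomorphisms of spheres.

\num
The route to classification in \cite{Str} also requires that the Cantor system
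preserve the tracial state space. For odometers, this is derived there from the
minimality of the powers of $\beta$. That property does not by itself exclude
\emph{measurable} eigenfunctions whose eigenvalues are nontrivial roots of unity,
and we neither use nor assert the statement for odometers. It is not needed
above, but our construction does provide a Cantor system with all the properties
announced in the abstract of \cite{Str}.

\begin{stmt}{Proposition}
There is a uniquely ergodic Cantor minimal system $(X,\alpha)$ such that
$\alpha\times\beta$ is minimal, $C=\Cc(X\times Y)\rtimes_{\alpha\times\beta}\Z$
is TAI, restriction gives an affine homeomorphism $T(C)\to T(B)$, and all tracial
states of $C$ agree on $K_0(C)$.
\end{stmt}

\begin{proof}
For $q\geq2$, let $\G_q$ consist of the coordinate functions on $Y$ and the
$\{0,1\}$-valued functions on $\Z/q$. Choose $N(q)\geq q^2$ such that
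Proposition~\ref{model} holds for $\G_q$, $\epsilon=1/q$ and all $N\geq N(q)$.
Fix $m_i\to\infty$ with $\beta^{m_i}\to\mathrm{id}$ uniformly. By Baire's
theorem, there is an irrational $\theta\in(0,1)$ such that $(m_i\theta)$ is dense
in $\R/\Z$ and the continued fraction denominators of $\theta$ satisfy
$q_{k+1}\geq N(q_k)$ infinitely often.

Let $(X,\alpha)$ be the Sturmian system obtained from the rotation by $\theta$ by
doubling the points of $\Z\theta$. It is minimal, and its only invariant
probability measure $\nu$ is the lift of Lebesgue measure. Arcs with endpoints in
$\Z\theta$ define clopen sets, and the translates of the characteristic function
$\chi$ of the arc $[0,\theta]$ generate $\Cc(X)$.

Let $\mu$ be an invariant probability measure on $X\times Y$. For $f\in\Cc(Y)$
and an integer $l\neq0$,
\[ \int e^{2\pi\mathrm{i}lx}f(y)\,d\mu
 =e^{2\pi\mathrm{i}lm_i\theta}\int e^{2\pi\mathrm{i}lx}f(\beta^{m_i}y)\,d\mu .\]
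Along a subsequence the scalar factor tends to $-1$, so the left side vanishes.
The doubled points form a null set, and hence $\mu$ is the product of $\nu$ with
a $\beta$-invariant measure. In particular every invariant measure has full
support, so $\alpha\times\beta$ is minimal. Tracial states correspond to
invariant measures for free actions, which proves the claim about restriction.

Since $H^1(X\times Y;\Z)=0$, a tracial state has the same range on $K_0(C)$ as on
$K_0(\Cc(X\times Y))$ \cite[10.10]{Bla}. This range is the countable group
$\{\int g\,d\nu : g\in\Cc(X,\Z)\}$. For $x\in K_0(C)$, the affine function
$\tau\mapsto\tau_*(x)$ therefore takes countably many values, and so is constant.

Finally, take $q=q_k\geq2$ and $N=q_{k+1}\geq N(q)$. Let $J$ be the shorter arc
between $0$ and $q\theta$. By the best approximation property of convergents, the
arcs $J+j\theta$, $0\leq j<N$, have disjoint interiors, and their length exceeds
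$1/(N+q)$. So the characteristic function of $J\times Y$ is a tower of height
$N$. Let $\iota$ be its embedding. The points $0$ and $\theta$ are endpoints of
the first two arcs, hence interior to none, so $\chi$ is constant on each arc.
The arcs numbered $j$ and $j+q$ meet at $(j+q)\theta\notin\{0,\theta\}$, so
$\chi$ takes the same value on both. Thus, for the $E$ and $p$ given by
Proposition~\ref{model}, we have $\chi\,\iota(p)=\iota(D_N(f)p)$ with $f\in\G_q$.
Together with \eqref{act}, this gives \eqref{onesided} for $\iota(E)$, with
$\epsilon=1/q$, on the generators $u$, $u^*$, $\chi$ and the coordinates of $Y$.
Moreover, $\tau(\iota(p))>(1-1/q)N/(N+q)$ for all $\tau\in T(C)$, and this bound
tends to $1$ as $q\to\infty$. Since $C$ is $\mathcal{Z}$-stable \cite{TW}, it is
TAI by the remark in \ref{rational}.
\end{proof}

\end{document}
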